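\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\mathrm{op}}

\title{Irreducible Bimodules over the Jordan Superalgebra $Kan(n)$ via a Clifford Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Folleco Solarte and Shestakov which classifies the unital irreducible bimodules over the Jordan superalgebra $Kan(n)$, $n\geq 2$, over an algebraically closed field of characteristic $\neq 2$. The proof shows that the unital multiplicative envelope of $Kan(n)$ is a Clifford algebra over a polynomial ring in one variable. No restriction on the dimension of the bimodules is needed.
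\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic $\neq 2$. A $\mathbb Z_2$-graded $F$-algebra $J=J_0+J_1$ is a {\em Jordan superalgebra} if its homogeneous elements satisfy $ab=(-1)^{|a||b|}ba$ and
\begin{multline}\label{J}
((ab)c)d+(-1)^{|b||c|+|b||d|+|c||d|}((ad)c)b
+(-1)^{|a|(|b|+|c|+|d|)+|c||d|}((bd)c)a\\
=(ab)(cd)+(-1)^{|b||c|}(ac)(bd)+(-1)^{|d|(|b|+|c|)}(ad)(bc),
\end{multline}
where $|a|$ is the parity of $a$.

Many examples come from brackets. A {\em Poisson superalgebra} is a unital associative supercommutative superalgebra $P$ with a Lie superbracket $\{\,,\}$ such that
$\{f,gh\}=\{f,g\}h+(-1)^{|f||g|}g\{f,h\}$.
In characteristic 3 we count $\{\{f,f\},f\}=0$, for odd $f$, among the Lie axioms. The {\em Kantor double} of $P$ is the space $J(P)=P\oplus\overline P$, where $\overline P$ is a copy of $P$ with reversed parity, with the product
\[
f\cdot g=fg,\quad f\cdot\overline g=\overline{fg},\quad
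\overline f\cdot g=(-1)^{|g|}\overline{fg},\quad
\overline f\cdot\overline g=(-1)^{|g|}\{f,g\}.
\]

\noindent{\bf Theorem (Kantor \cite{Kan}; see also \cite{KM1,KM2}).} {\em The Kantor double of a Poisson superalgebra is a Jordan superalgebra.}

\smallskip

Fix $n\geq 2$. The Grassmann superalgebra $G_n$ with odd generators $e_1,\ldots,e_n$ is a Poisson superalgebra under
\[
\{f,g\}=(-1)^{|f|}\sum_{i=1}^n\frac{\partial f}{\partial e_i}\,\frac{\partial g}{\partial e_i},
\]
where the $\partial/\partial e_i$ are the left partial derivatives. Its double is the simple Jordan superalgebra $Kan(n)=J(G_n)$.

A graded bimodule $V$ over $J$ is {\em Jordan} if $J\oplus V$, with $V^2=0$, is a Jordan superalgebra. It is {\em unital} if the unit of $J$ acts identically. By supercommutativity, $V$ is determined by its right action. The {\em opposite} bimodule $V^{\op}$ has the same right action and the reversed grading. Subbimodules are assumed to be graded, and isomorphisms to be even.

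The bimodules over $Kan(n)$ were first studied by Shtern \cite{Sht}, by means of the Tits--Kantor--Koecher construction. Mart\'\i nez and Zelmanov observed that his list was incomplete and gave a one-parameter family of irreducible bimodules, for $n>4$ and characteristic zero (see \cite{MZ} and the account in \cite{FS}). Folleco Solarte and Shestakov \cite{FS} proved the classification for all $n\geq 2$ and all characteristics $\neq 2$. They find a special vector, compute the action of every basis element on a spanning set built from it, prove that this set is independent, and verify the identities of a new Jordan bracket. In characteristic zero, Kashuba and Serganova \cite{KS} described the category of finite-dimensional bimodules by Lie methods.

The work closest in method to ours is that of Shestakov and Umirbaev \cite{SU}. They show that the multiplicative envelope of $G_n$ {\em as a Poisson superalgebra} is a Clifford algebra on $2n$ generators. Their theorem on Jordan bimodules over $Kan(n)$, however, uses the classification of \cite{FS} as an input.

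In this paper we find a Clifford algebra on the Jordan side. The multiplications by $e_1,\ldots,e_n,\overline 1$, together with $n+1$ inner derivations, satisfy Clifford relations and generate all the multiplication operators. Irreducibility, uniqueness and the isomorphism problem are then settled at once, without any computation inside a bimodule. For existence, we locate the bimodules in the double of an ordinary Poisson superalgebra. This step follows the idea of Mart\'\i nez, Shestakov and Zelmanov \cite{MSZ} that doubles of Jordan brackets embed in doubles of Poisson brackets. The only outside results we use are Kantor's theorem and the fact that a split Clifford algebra is a matrix algebra. The main result is Theorem \ref{main}.

\section{Some Commutation Relations}

Below, $[\,,]$ is the supercommutator and operators act on the right. Let $U$ be the unital associative superalgebra generated by symbols $R_a$, $a\in Kan(n)$, which are linear in $a$ and have the parity of $a$, subject to $R_1=1$ and
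\begin{multline}\label{R1}
R_aR_bR_c+(-1)^{|a||b|+|a||c|+|b||c|}R_cR_bR_a+(-1)^{|b||c|}R_{(ac)b}\\
=R_aR_{bc}+(-1)^{|a||b|}R_bR_{ac}+(-1)^{|c|(|a|+|b|)}R_cR_{ab},
\end{multline}
\begin{equation}\label{R2}
[R_{ab},R_c]+(-1)^{|b||c|}[R_{ac},R_b]+(-1)^{|a|(|b|+|c|)}[R_{bc},R_a]=0.
\end{equation}
These relations are identity \eqref{J} with its first, respectively third, argument taken in a bimodule. Since \eqref{J} is supersymmetric in $a,b,d$, the unital Jordan bimodules over $Kan(n)$ are exactly the graded right $U$-modules, with $vR_a=v\cdot a$. The superalgebra $U$ is the {\em unital multiplicative envelope} of $Kan(n)$.

The right side of \eqref{R1} is supersymmetric in $a,b$. Interchanging $a$ and $b$ and comparing the left sides, we get the usual formula for inner derivations:
\begin{equation}\label{R3}
[R_c,[R_a,R_b]]=R_{(ca)b-(-1)^{|a||b|}(cb)a}.
\end{equation}

We need only a few products in $Kan(n)$. The elements $e_k$ and $\overline 1$ are odd, the elements $\overline{e_k}$ are even, and
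\[
e_k\cdot\overline 1=-\overline 1\cdot e_k=\overline{e_k},\qquad
\overline{e_k}\cdot\overline{e_l}=\delta_{kl},\qquad
e_k\cdot\overline{e_k}=0,\qquad
\overline 1\cdot\overline{G_n}=0 .
\]
For $i\neq j$, the odd element $w=\overline{e_ie_j}$ satisfies
\[
\overline{e_j}\cdot w=e_i,\qquad \overline{e_i}\cdot w=-e_j,
\]
and $e_ie_j$ annihilates $e_i,e_j,\overline{e_i},\overline{e_j}$ and $w$. Put
\[
X=R_{\overline 1},\qquad E_i=R_{e_i},\qquad B_i=R_{\overline{e_i}},\qquad N_{ij}=R_{e_ie_j}\quad(i\neq j).
\]
The first two are odd and the last two are even. Our first lemma applies \eqref{R2} in the manner of \cite[Lemma 2.1]{FS}.

\begin{lem}\label{lem1}
For $i\neq j$ we have
\begin{enumerate}
\item $[B_j,E_i]=0$ and $[B_i,E_i]=[B_j,E_j]$;
\item $[N_{ij},X]=[N_{ij},E_i]=[N_{ij},E_j]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w=\overline{e_ie_j}$. Since $\overline{e_k}\cdot\overline{e_l}$ is a scalar, relation \eqref{R2} for the triple $(\overline{e_k},\overline{e_l},w)$ reads
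\[
[R_{\overline{e_k}\cdot w},B_l]+[R_{\overline{e_l}\cdot w},B_k]=0.
\]
For $k=l=j$ this is $2[E_i,B_j]=0$. For $k=j$, $l=i$ it is $[E_i,B_i]=[E_j,B_j]$. This proves item 1.

For the triple $(e_i,e_j,\overline 1)$, relation \eqref{R2} gives $[N_{ij},X]=[B_i,E_j]-[B_j,E_i]=0$. For the triple $(\overline{e_j},w,e_ie_j)$ it gives $[E_i,N_{ij}]=0$. Finally, $N_{ij}=-N_{ji}$, so $[E_j,N_{ij}]=0$ as well.
\end{proof}

Define
\[
D_i=[X,B_i],\qquad Y=[B_i,E_i],\qquad T=X^2.
\]
By Lemma \ref{lem1}, $Y$ does not depend on $i$. The elements $D_i$ and $Y$ are odd. On $Kan(n)$ itself they act like the partial derivatives with respect to $e_i$ and $\overline 1$.

\begin{lem}\label{lem2}
The element $T$ is central in $U$, and
\begin{align*}
[E_j,D_i]&=\delta_{ij}, & [X,D_i]&=0, & [B_j,D_i]&=-\delta_{ij}X, & [N_{ij},D_j]&=E_i,\\
[E_i,Y]&=0, & [X,Y]&=1, & [B_i,Y]&=E_i, & [N_{ij},Y]&=0.
\end{align*}
\end{lem}

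\begin{proof}
Everything is an instance of \eqref{R3}. First, $2T=[X,X]$ and $(c\cdot\overline 1)\cdot\overline 1=0$ for all $c\in Kan(n)$, so $T$ commutes with every $R_c$. Next, $[R_c,D_i]=R_{c'}$ and $[R_c,Y]=R_{c''}$, where
\[
c'=(c\cdot\overline 1)\cdot\overline{e_i}-(c\cdot\overline{e_i})\cdot\overline 1,\qquad
c''=(c\cdot\overline{e_i})\cdot e_i-(c\cdot e_i)\cdot\overline{e_i}.
\]
For $c=e_j,\ \overline 1,\ \overline{e_j}$ we get $c'=\delta_{ij},\ 0,\ -\delta_{ij}\overline 1$. For $c=e_je_i$ we get $c'=e_j$. For $c=e_i,\ \overline 1,\ \overline{e_i},\ e_ie_j$ we get $c''=0,\ 1,\ e_i,\ 0$.
\end{proof}

\section{Clifford Generators of $U$}

We show that the $2n+2$ odd elements $X,Y,E_i,D_i$ satisfy Clifford relations over $F[T]$, and then that they generate $U$.

\begin{lem}\label{lem3}
The elements
\[
p_0=X-TY,\qquad q_0=Y,\qquad p_i=E_i,\qquad q_i=D_i+TE_i\qquad(1\leq i\leq n)
\]
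satisfy the relations
\begin{equation}\label{Cl}
[p_k,p_l]=[q_k,q_l]=0,\qquad [p_k,q_l]=\delta_{kl}\qquad(0\leq k,l\leq n).
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{lem2} and the Jacobi identity, which for odd $D$ has the form
\[
[[A,A'],D]=[A,[A',D]]+(-1)^{|A'|}[[A,D],A'].
\]
Given $i$ and $l$, choose $j\neq i$ with $l\in\{i,j\}$; this is possible because $n\geq 2$. By item 2 of Lemma \ref{lem1},
\[
0=[[N_{ij},X],D_j]=-[E_i,X],\qquad 0=[[N_{ij},E_l],D_j]=-[E_i,E_l].
\]
Hence, for all $i$ and $l$,
\begin{align*}
[D_i,D_l]&=[[X,B_i],D_l]=-\delta_{il}[X,X]=-2\delta_{il}T,\\
[D_i,Y]&=[[X,B_i],Y]=[X,E_i]=0,\\
[Y,Y]&=[[B_i,E_i],Y]=-[E_i,E_i]=0.
\end{align*}
Together with Lemma \ref{lem2}, this shows that all supercommutators among $X,Y,E_i,D_i$ vanish except
\[
[X,Y]=[E_i,D_i]=1,\qquad [X,X]=2T,\qquad [D_i,D_i]=-2T.
\]
Since $T$ is central, \eqref{Cl} follows.
\end{proof}

\begin{lem}\label{lem4}
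The elements $X,Y,E_1,\ldots,E_n,D_1,\ldots,D_n$ generate $U$.
\end{lem}

\begin{proof}
Let $U'$ be the subalgebra which they generate.

We first show that $B_j\in U'$. Write $B,E,D$ for $B_j,E_j,D_j$. Relation \eqref{R1} with $a=c=\overline{e_j}$ and $b=e_j$ gives $2BEB+E=E$, so $BEB=0$. As $[X,B]=D$ and $[X,E]=0$, we obtain
\[
0=[X,BEB]=DEB-BED.
\]
By Lemma \ref{lem2}, $[B,ED]=[B,E]D+E[B,D]=YD-EX$. Therefore
\[
(DE-ED)B=BED-EDB=YD-EX.
\]
Now $E^2=0$ and $DE+ED=1$. So $ED$ is an idempotent, and $DE-ED=1-2ED$ has square $1$. Thus
\begin{equation}\label{B}
B_j=(1-2E_jD_j)(YD_j-E_jX)\in U'.
\end{equation}

Next we show that $N_{ij}\in U'$. By Lemmas \ref{lem1} and \ref{lem2}, the derivation $A\mapsto[N_{ij},A]$ of $U$ kills $X,Y,E_j$ and sends $D_j$ to $E_i$. So \eqref{B} implies $[N_{ij},B_j]\in U'$. By \eqref{R3},
\[
[B_j,[N_{ij},B_j]]=R_{(\overline{e_j}\cdot e_ie_j)\cdot\overline{e_j}-(\overline{e_j}\cdot\overline{e_j})\cdot e_ie_j}=-N_{ij},
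\]
and hence $N_{ij}\in U'$.

The rest is a classical argument (cf.\ \cite{Jac}). The superalgebra $Kan(n)$ is spanned by $1$ and the products, with any bracketing, of the elements $e_1,\ldots,e_n,\overline 1$. We prove that $R_u\in U'$ for each such product $u$, by induction on the number of factors. With at most two factors, $R_u$ is, up to sign, one of $0,X,E_i,B_i,N_{ij}$. With three or more factors, $u=\pm(ac)b$ for some products $a,b,c$. Then \eqref{R1} expresses $R_u$ through the operators of $a,b,c,ab,ac,bc$, all of which have fewer factors than $u$. Hence $U'=U$.
\end{proof}

Let $Cl$ be the superalgebra with odd generators $p_k,q_k$ ($0\leq k\leq n$) and defining relations \eqref{Cl}. Lemmas \ref{lem3} and \ref{lem4} give the following result.

\begin{thm}\label{thm1}
There is a surjective homomorphism of superalgebras
\[
\varphi:Cl\otimes F[\tau]\to U
\]
which sends $p_k,q_k$ to the elements of Lemma \ref{lem3} and the even variable $\tau$ to $T=R_{\overline 1}^2$.
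\end{thm}

\section{Irreducibility and the Isomorphism Problem}

The superalgebra $Cl$ is the Clifford algebra of a split quadratic form of dimension $2n+2$. Let $S$ be the Grassmann superalgebra on $n+1$ generators, and let $p_k$ and $q_k$ act on $S$ as the multiplications by the generators and the corresponding partial derivatives. It is classical \cite{Ch} that this gives an isomorphism
\[
Cl\cong\operatorname{End}S=M_{2^n,2^n}(F).
\]
So $Cl$ is simple. Its irreducible graded modules are $S$ and $S^{\op}$, which have dimension $2^{n+1}$ and are not isomorphic.

\begin{prop}\label{prop1}
If $F$ is algebraically closed, then $T$ acts as a scalar on every unital irreducible Jordan bimodule $V$ over $Kan(n)$.
\end{prop}

\begin{proof}
We have $V=vU$ for any nonzero homogeneous $v\in V$. By Theorem \ref{thm1}, $V$ is then a finitely generated $F[\tau]$-module, with $\tau$ acting as $T$. So it has a simple quotient $F[\tau]/(\tau-\alpha)$ for some $\alpha\in F$, and $V\cdot(T-\alpha)\neq V$. Since $T$ is even and central, $V\cdot(T-\alpha)$ is a subbimodule. Hence it is zero.
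\end{proof}

\begin{prop}\label{prop2}
Let $W$ be a unital Jordan bimodule over $Kan(n)$ of dimension $2^{n+1}$ on which $T$ acts as $\alpha\in F$. Then $W$ is irreducible, $W\not\cong W^{\op}$, and every unital irreducible Jordan bimodule on which $T$ acts as $\alpha$ is isomorphic to $W$ or to $W^{\op}$.
\end{prop}

\begin{proof}
The bimodules on which $T$ acts as $\alpha$ are the graded modules over $U/(T-\alpha)U$. This superalgebra is a homomorphic image of $Cl$ by Theorem \ref{thm1}, and it is nonzero because $W\neq0$. So it is isomorphic to $Cl$, and its irreducible graded modules are $S$ and $S^{\op}$. By dimension, $W$ is one of them.
\end{proof}

\section{$V(\alpha)$ is Jordan}

It remains to produce one such $W$ for each $\alpha\in F$. Let $V(\alpha)=G_nt\oplus\overline{G_nt}$ be a copy of the superspace $Kan(n)$, marked by an even symbol $t$. For monomials $f,g\in G_n$ put
\begin{equation}\label{V}
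\begin{gathered}
ft\cdot g=fgt,\qquad ft\cdot\overline g=\overline{fgt},\qquad
\overline{ft}\cdot g=(-1)^{|g|}\,\overline{fgt},\\
\overline{ft}\cdot\overline g=(-1)^{|g|}\bigl(\{f,g\}+\alpha(1-\deg g)fg\bigr)t .
\end{gathered}
\end{equation}
Clearly $V(\alpha)$ is unital of dimension $2^{n+1}$. Also $ft\cdot\overline 1=\overline{ft}$ and $\overline{ft}\cdot\overline 1=\alpha ft$, so $R_{\overline 1}^2$ acts as $\alpha$.

\begin{rem}
This is the bimodule $V(\alpha)$ of \cite{FS}, written in another basis. The special vector there is $v=e_1\cdots e_nt$. The basis vector $v(I)=vXB_{i_1}\cdots XB_{i_k}$, for $I=\{i_1,\ldots,i_k\}$, equals $ft$, where $f$ is obtained from $e_1\cdots e_n$ by moving $e_{i_1},\ldots,e_{i_k}$ in turn to the right end and deleting them. In the basis $v(I),\overline{v(I)}$, formulas \eqref{V} become the table of \cite[Theorem 4.3]{FS}.
\end{rem}

\begin{prop}\label{prop3}
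The bimodule $V(\alpha)$ is Jordan.
\end{prop}

\begin{proof}
The derivations $d_1=\alpha t\,\partial/\partial t$ and $d_2=z^{-1}\partial/\partial z$ of the purely even algebra $L=F[t,z,z^{-1}]$ commute. So $\{a,b\}=d_1(a)d_2(b)-d_2(a)d_1(b)$ is a Poisson bracket on $L$. Let $P=G_n\otimes L$ be the tensor product of Poisson superalgebras:
\[
\{fa,gb\}=\{f,g\}ab+fg\{a,b\}\qquad(f,g\in G_n,\ a,b\in L).
\]
The additional axiom in characteristic 3 holds in $P$. Indeed, by the Jacobi identity $\{\{h,h\},h\}$ is additive in the odd element $h$. For $h=fa$ with $f$ an odd monomial it vanishes, because $\{h,h\}\in Fa^2$ and $\{a^2,a\}=0$. By Kantor's theorem, $J(P)$ is a Jordan superalgebra.

Define an even injective linear map $\psi:Kan(n)\oplus V(\alpha)\to J(P)$ by
\[
\psi(ft^k)=ft^kz^{-\deg f},\qquad
\psi(\overline{ft^k})=\overline{ft^kz^{1-\deg f}},
\]
where $f$ is a monomial and $k=0,1$. We claim that $\psi(u\cdot a)=\psi(u)\cdot\psi(a)$ for all $u\in Kan(n)\oplus V(\alpha)$ and $a\in Kan(n)$.

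If at most one of the two factors is barred, this is immediate, since the exponents of $z$ add. For $u=\overline{ft^k}$ and $a=\overline g$, put $r=1-\deg f$ and $s=1-\deg g$. Then
\[
\{ft^kz^r,gz^s\}=\{f,g\}\,t^kz^{r+s}+k\alpha s\,fg\,t^kz^{r+s-2}.
\]
Here $\{f,g\}$ has degree $-(r+s)$ and $fg$ has degree $2-(r+s)$. So the right side equals $\psi\bigl((\{f,g\}+k\alpha s\,fg)t^k\bigr)$. After multiplication by $(-1)^{|g|}$, this is the claim for both values of $k$.

Thus $\psi$ identifies $Kan(n)$ with a subalgebra of $J(P)$, and $V(\alpha)$ with a subbimodule of $J(P)$ over this subalgebra. Since \eqref{J} holds in $J(P)$, the bimodule $V(\alpha)$ is Jordan.
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Let $n\geq 2$ and let $F$ be an algebraically closed field of characteristic $\neq 2$. For each $\alpha\in F$, the bimodule $V(\alpha)$ is a unital irreducible Jordan bimodule over $Kan(n)$. Every unital irreducible Jordan bimodule over $Kan(n)$, of any dimension, is isomorphic to exactly one of the bimodules $V(\alpha)$, $V(\alpha)^{\op}$, $\alpha\in F$.
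\end{thm}

\begin{proof}
By Proposition \ref{prop3}, we may take $W=V(\alpha)$ in Proposition \ref{prop2}. By Proposition \ref{prop1}, $T$ acts on any unital irreducible Jordan bimodule as some scalar $\alpha$, and this scalar is preserved by isomorphisms. Now Proposition \ref{prop2} gives all the assertions.
\end{proof}

Only Proposition \ref{prop1} required $F$ to be algebraically closed. The other results describe all unital bimodules over any field; for finite-dimensional bimodules in characteristic zero, compare \cite{KS}.

\begin{Cor}
Over any field $F$ of characteristic $\neq 2$, the map $\varphi$ is an isomorphism, so that $U\cong M_{2^n,2^n}(F[\tau])$. Consequently, the category of unital Jordan bimodules over $Kan(n)$, $n\geq 2$, is equivalent to the category of $\mathbb Z_2$-graded $F[\tau]$-modules.
\end{Cor}

\begin{proof}
Since $Cl$ is a matrix algebra, $\ker\varphi=Cl\otimes I$ for an ideal $I$ of $F[\tau]$. Construct $V(\tau)$ over the field $F(\tau)$ and regard it as a bimodule over the $F$-superalgebra $Kan(n)$. On it $T$ acts as multiplication by $\tau$, so $I=0$. The equivalence of categories is the Morita equivalence $M\mapsto M\otimes_F S$.
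\end{proof}

\end{document}
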